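\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\one}{\mathbf 1}

\title{Rank-unimodality of pattern ideals and intervals\\
in almost all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vatter conjectured that the numbers of distinct patterns of successive
lengths in a permutation form a unimodal sequence. McNamara and
Steingr\'imsson conjectured the same for every interval of the pattern
poset. We prove the first statement for all but a proportion
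\(e^{-c\sqrt n}\) of the permutations of length \(n\), and the second for
all but the same proportion of the intervals whose top has length \(n\).
For a typical permutation \(\pi\), the interval \([\sigma,\pi]\) is in fact
rank-unimodal for every pattern \(\sigma\) of length at most \(c\sqrt n\).
We write each rank count as a binomial coefficient times an average of
reciprocal multiplicities. Only pairs of entries in a set that we call
the wide shadow affect the second difference of the reciprocal
multiplicity. In a typical permutation this set is usually a small
multiple of \(\sqrt n\) in size or less, and the log-concavity of the
binomial coefficients then absorbs the second difference.
\end{abstract}

\noindent\textit{Keywords:} Permutation patterns; pattern poset;
rank-unimodality; random permutations.

\noindent\textit{MSC 2020:} 05A20 (primary), 05A05, 06A07, 60C05.

\section{Introduction}\label{sec:introduction}

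Let \(\pi\) be a permutation of \([n]=\{1,\ldots,n\}\). For
\(S\subseteq[n]\), the pattern \(\pi_S\) is the permutation of length
\(|S|\) with the same relative order as the entries of \(\pi\) at the
positions in \(S\). We write \(\sigma\le\pi\) if \(\sigma=\pi_S\) for some
\(S\), and call such a set an occurrence of \(\sigma\). Let
\(a_k(\sigma,\pi)\) count the permutations of length \(k\) in the interval
\([\sigma,\pi]=\{\tau:\sigma\le\tau\le\pi\}\). When \(\sigma\) is empty,
this interval is the principal ideal of \(\pi\), and \(a_k\) counts all
distinct patterns of length \(k\) in \(\pi\).

A sequence is unimodal if no strict decrease in it is followed later by a
strict increase. We call \([\sigma,\pi]\) rank-unimodal if
\(a_k(\sigma,\pi)\) is unimodal in \(k\). Vatter
\cite[Conjecture~2.1]{vatter} conjectured that every principal ideal is
rank-unimodal, and traced the observation to Murphy's 2003 thesis.
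McNamara and Steingr\'imsson \cite[Conjecture~9.4]{ms} had made the
conjecture for all intervals. We prove that each statement holds in
almost every case.

\begin{theorem}\label{thm:main}
There is an absolute constant \(c>0\) such that, for all sufficiently
large \(n\), all but a proportion \(e^{-c\sqrt n}\) of the permutations
\(\pi\) of length \(n\) have both of the following properties.
\begin{enumerate}
\item[\textup{(i)}] The principal ideal of \(\pi\) is rank-unimodal. More
generally, \([\sigma,\pi]\) is rank-unimodal for every \(\sigma\le\pi\) of
length at most \(c\sqrt n\).
\item[\textup{(ii)}] The interval \([\sigma,\pi]\) is rank-unimodal for
all but a proportion \(e^{-c\sqrt n}\) of the patterns \(\sigma\le\pi\).
\end{enumerate}
Moreover, among all intervals \([\sigma,\pi]\) with \(|\pi|=n\), the
proportion that are not rank-unimodal is at most \(e^{-c\sqrt n}\).
\end{theorem}

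Part (i) therefore holds for almost all members of any family of density
\(e^{-o(\sqrt n)}\), such as the simple permutations or the \(n\)-cycles.
The theorem does not decide either conjecture in full. In particular, long
layered permutations fall outside our argument.

Pouzet and Rosenberg \cite[Corollary~2.11]{pr} showed that the numbers of
isomorphism types of substructures of a finite relational structure are
nondecreasing up to the middle rank. They asked whether these numbers are
always unimodal, and Stanton's examples in Young's lattice \cite{stanton}
show that they are not. Chase \cite{chase} proved log-concavity for the
subwords of a word, and Elizalde and McNamara \cite{em} proved
rank-unimodality for intervals in consecutive pattern order.

For classical patterns, work on the upper ranks has concentrated on
layered permutations, whose ideals are those of compositions in
generalized subword order. Sagan's theorem \cite{sagan} covers monotone
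compositions \cite[Corollary~2.5]{vatter}. Albert and Vatter checked all
compositions of weight at most \(34\) \cite{vatter}. Zhang and Zhang
\cite{zz} proved unimodality for bitonic compositions and for those with
one descent, and they report a result of Chen for compositions with at
most six parts. There are only \(2^{n-1}\) layered permutations of length
\(n\). We know of no earlier proof of rank-unimodality for a positive
proportion of the \(n!\) permutations.

Coincidences among patterns have been studied for other purposes.
Homberger \cite{homberger} counted the patterns of length \(n-1\) in a
random permutation. Bevan, Homberger and Tenner \cite{bht} related
coincidences among long patterns to the distances between entries. Our
graph \(\Gamma_f\), which joins corresponding entries of two occurrences,
is close to their chain graph. The total number of distinct patterns is
studied in \cite{acfl} for extremal permutations and in \cite{bbgv} for
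random ones. An estimate of the rank counts up to a factor \(1+o(1)\)
would not give unimodality, because consecutive binomial coefficients at
the middle differ by a factor of only \(1+O(1/n)\). We work with second
differences instead.

Consider \(\pi=25314\). The sets \(\{1,4,5\}\) and \(\{3,4,5\}\) both give
the pattern \(213\), so the entry at position \(1\) can move to position
\(3\). Adding position \(2\) blocks this move, and the patterns become
\(2413\) and \(4213\). In general an entry can block a move only if it lies
between the two ends of the move in position or in value. We call the set
of these entries the shadow of the move.

Let \(\mu(S)\) be the number of occurrences of \(\pi_S\). The number of
patterns of length \(k\) is \(\binom nk\) times the average of \(1/\mu(S)\)
over sets of size \(k\). If the relevant shadows have total size \(b\),
then the second difference of this average is at most of order
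\((b/n)^2\) relative to the average itself. The binomial coefficients are
log-concave with a margin of \(4/n\). Proposition~\ref{prop:differences}
makes this comparison and allows \(b\) to be a small multiple of
\(\sqrt n\). Proposition~\ref{prop:generic} and Lemmas~\ref{lem:spread}
and~\ref{lem:small} show that the shadows in a typical permutation are
this small. Section~\ref{sec:final} combines these results.

\section{Preliminaries and rank counts}\label{sec:preliminaries}

Fix \(\pi\) of length \(n\), and identify each entry with its position.
We abbreviate \(S\cup\{x\}\) and \(S\setminus\{x\}\) to \(S+x\) and
\(S-x\). An \emph{isomorphism} is a bijection \(f\colon S\to S'\) between
subsets of \([n]\) that preserves the order of positions and the order of
values. There is exactly one if \(\pi_S=\pi_{S'}\), and none otherwise.
Thus \(\mu(S)\) is also the number of isomorphisms with domain \(S\).

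For \(\sigma\le\pi\), put \(g(S)=1/\mu(S)\) if \(S\) contains an occurrence
of \(\sigma\), and \(g(S)=0\) otherwise. The occurrences of each pattern
in \([\sigma,\pi]\) have total weight one, so
\begin{equation}\label{eq:weights}
 a_k(\sigma,\pi)=\sum_{|S|=k}g(S).
\end{equation}
This number is positive exactly when \(|\sigma|\le k\le n\).

The next lemma is the inequality of Pouzet and Rosenberg \cite{pr}. We
include the standard proof to show that it applies to intervals.

\begin{lemma}[The first half]\label{lem:half}
If \(2k<n\), then \(a_k(\sigma,\pi)\le a_{k+1}(\sigma,\pi)\).
\end{lemma}
\begin{proof}
For a real function \(\phi\) on the \(k\)-subsets of \([n]\), define
\(U\phi(T)=\sum_{x\in T}\phi(T-x)\) on the \((k+1)\)-subsets. The linear
map \(U\) is injective for \(2k<n\), by the theorem of Gottlieb
\cite{gottlieb} and Kantor \cite{kantor} that inclusion matrices of
subsets have full rank. The functions \(\phi\) that depend only on
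\(\pi_S\) and vanish unless \(\sigma\le\pi_S\) form a space of dimension
\(a_k(\sigma,\pi)\). If \(\phi\) has these two properties, then so does
\(U\phi\).
\end{proof}

A \emph{linkage} is a simple graph \(\Gamma\) without isolated vertices
whose vertex set \(V(\Gamma)\) lies in \([n]\). Let \(I(\Gamma)\) be the
set of integers weakly between \(x\) and \(y\) for some edge \(xy\). Let
\(I'(\Gamma)\) be the set of integers weakly between \(\pi(x)\) and
\(\pi(y)\) for some edge \(xy\). The \emph{shadow} of \(\Gamma\) is
\[
 \sh(\Gamma)=I(\Gamma)\cup\pi^{-1}\bigl(I'(\Gamma)\bigr).
\]
Write \(v(\Gamma)=|V(\Gamma)|\) and \(s(\Gamma)=|\sh(\Gamma)|\). Every
vertex lies in the shadow, so \(v(\Gamma)\le s(\Gamma)\).

The positions of a connected component lie in one maximal interval of
\(I(\Gamma)\), and its values lie in one maximal interval of
\(I'(\Gamma)\). Every maximal interval contains a component in this sense.
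Hence each of the two sets has at most \(v(\Gamma)/2\) maximal intervals.
Adding an edge between two vertices of one component leaves the shadow
unchanged, since the intervals along a path cover the interval between
its ends.

For an isomorphism \(f\), let \(\Gamma_f\) be the linkage with edges
\(\{x,f(x)\}\) for \(f(x)\ne x\). Let \(\Gamma(S)\) be the union of the
\(\Gamma_f\) over all isomorphisms with domain \(S\), and put
\[
 Z(S)=\sh(\Gamma(S)),\qquad
 W(S)=\bigcup_{|T\triangle S|\le2}Z(T).
\]
We call \(W(S)\) the \emph{wide shadow} of \(S\).

\begin{lemma}[Shadows and multiplicities]\label{lem:shadow}
Let \(S\subseteq[n]\).
\begin{enumerate}
\item[\textup{(a)}] If \(f\) is an isomorphism with domain \(S\), then
\(S\cap\sh(\Gamma_f)\subseteq V(\Gamma_f)\).
\item[\textup{(b)}] Every occurrence of \(\pi_S\) agrees with \(S\) outside
\(V(\Gamma(S))\). In particular \(\mu(S)\le2^{v(\Gamma(S))}\).
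\item[\textup{(c)}] If \(x\notin S\cup Z(S)\cup Z(S+x)\), then
\(\mu(S+x)=\mu(S)\).
\end{enumerate}
\end{lemma}
\begin{proof}
An element \(z\in S\setminus V(\Gamma_f)\) is fixed by \(f\). For each
moved \(x\), it is therefore on the same side of \(x\) as of \(f(x)\), both
in position and in value. Hence \(z\notin\sh(\Gamma_f)\), which proves (a).

An element of \(S\setminus f(S)\) is moved by \(f\), and an element of
\(f(S)\setminus S\) is the image of a moved element. Both are vertices of
\(\Gamma_f\), which proves (b).

For (c), every isomorphism with domain \(S+x\) fixes \(x\), because
\(x\notin Z(S+x)\). It is thus determined by its restriction to \(S\).
Conversely, let \(f\) have domain \(S\). Since \(x\notin S\cup Z(S)\), the
entry \(x\) lies outside \(f(S)\) and is on the same side of \(y\) as of
\(f(y)\), in position and in value, for every \(y\in S\). So \(f\) extends
to an isomorphism that fixes \(x\). Restriction is therefore a bijection.
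\end{proof}

\section{Second differences of the rank counts}\label{sec:differences}

Fix \(\sigma\le\pi\). A \emph{core} is a set \(C\) contained in every
occurrence of \(\sigma\). The empty set is always a core. Fix a core and
put
\[
 m=n-|C|,\qquad D=\tfrac14\sqrt m,\qquad A_i=a_{|C|+i}(\sigma,\pi).
\]
The \emph{level} of a set \(S\supseteq C\) is \(|S|-|C|\). Every set with
\(g(S)>0\) contains \(C\), so \eqref{eq:weights} shows that \(A_i\) is the
sum of \(g\) over the \(\binom mi\) sets of level \(i\).

For each \(S\) with \(g(S)>0\), choose an occurrence \(O(S)\subseteq S\) of
\(\sigma\), and put
\[
 B(S)=W(S)\cup\bigl(O(S)\setminus C\bigr),\qquad
 b(S)=|W(S)|+|\sigma|-|C|.
\]
Thus \(|B(S)|\le b(S)\). Terms containing a factor \(g(S)=0\) are taken to
be zero. We say that level \(i\) is \emph{tame} if
\begin{equation}\label{eq:tame}
 \sum_{S\text{ of level }i}g(S)\,b(S)^2\le D^2A_i .
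\end{equation}

\begin{proposition}[Differences at tame levels]\label{prop:differences}
If level \(i\) is tame, then
\begin{equation}\label{eq:first}
 (i+1)A_{i+1}\ge(m-i-D)A_i,\qquad (m-i+1)A_{i-1}\ge(i-D)A_i .
\end{equation}
If \(m\ge4\), \(m/4\le i\le3m/4\), and levels \(i-1\) and \(i+1\) are tame,
then \(A_i^2\ge A_{i-1}A_{i+1}\).
\end{proposition}
\begin{proof}
Let \(g(S)>0\) and \(x\notin C\cup B(S)\). Adding \(x\) to \(S\), or
removing it from \(S\), keeps the occurrence \(O(S)\). By
Lemma~\ref{lem:shadow}(c) it also preserves the multiplicity. Hence
\begin{equation}\label{eq:inert}
 g(S\triangle\{x\})=g(S).
\end{equation}
If \(S\) has level \(i\), there are at least \(m-i-b(S)\) such \(x\) outside
\(S\). A set of level \(i+1\) equals \(S+x\) for at most \(i+1\) pairs
\((S,x)\). Therefore
\[
 (i+1)A_{i+1}\ge\sum_{S\text{ of level }i}g(S)\bigl(m-i-b(S)\bigr).
\]
By Cauchy--Schwarz and \eqref{eq:tame}, \(\sum g(S)b(S)\le DA_i\). This
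gives the first inequality in \eqref{eq:first}. The second follows in the
same way, since at least \(i-b(S)\) such \(x\) lie in \(S\), and a set of
level \(i-1\) has \(m-i+1\) one-element extensions.

Now take \(R\supseteq C\) and distinct \(x,y\notin R\). Put \(S=R+x+y\) and
\[
 \delta=g(S)-g(R+x)-g(R+y)+g(R).
\]
We claim that
\begin{equation}\label{eq:square}
 \delta\le g(R)\,\one_{x,y\in B(R)}+g(S)\,\one_{x,y\in B(S)} .
\end{equation}

Suppose first that \(g(R)>0\), so that all four sets contain an occurrence
of \(\sigma\). Each of them differs from \(R\), and from \(S\), in at most
two elements. If \(x\notin W(R)\) or \(x\notin W(S)\), then
Lemma~\ref{lem:shadow}(c) gives \(g(R+x)=g(R)\) and \(g(S)=g(R+y)\). Hence
\(\delta=0\). The same applies to \(y\). In the remaining case both
indicators in \eqref{eq:square} equal one, and \(\delta\le g(R)+g(S)\).

Suppose next that \(g(R)=0\). Then \(\delta\le g(S)\), so we may assume
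that \(g(S)>0\) and, by symmetry, that \(x\notin B(S)\). Equation
\eqref{eq:inert} gives \(g(R+y)=g(S)\), and so \(\delta=-g(R+x)\le0\). This
proves the claim.

Write \(\bar g_j=A_j/\binom mj\). Choose \(R\) uniformly at level \(i-1\),
and choose the ordered pair \((x,y)\) uniformly outside \(R\). Then
\(R+x\) and \(R+y\) are uniform at level \(i\), and \(S\) is uniform at
level \(i+1\). Given \(S\), the pair \((x,y)\) is uniform in
\(S\setminus C\). Averaging \eqref{eq:square} and using \eqref{eq:tame}, we
obtain
\[
 \bar g_{i+1}-2\bar g_i+\bar g_{i-1}
 \le\frac{D^2\,\bar g_{i-1}}{(m-i+1)(m-i)}
    +\frac{D^2\,\bar g_{i+1}}{(i+1)i}
 \le\frac{\bar g_{i-1}+\bar g_{i+1}}m .
\]
The last step uses \(D^2=m/16\) and \(\min(i,m-i)\ge m/4\). The inequality
of arithmetic and geometric means now gives
\[
 \bar g_i^{\,2}\ge\Bigl(1-\frac1m\Bigr)^2\bar g_{i-1}\bar g_{i+1}
 \ge\Bigl(1-\frac2m\Bigr)\bar g_{i-1}\bar g_{i+1}.
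\]
On the other hand,
\[
 \frac{\binom mi^2}{\binom m{i-1}\binom m{i+1}}
 =\Bigl(1+\frac1i\Bigr)\Bigl(1+\frac1{m-i}\Bigr)\ge1+\frac4m .
\]
Since \((1-2/m)(1+4/m)\ge1\) for \(m\ge4\), the two bounds give
\(A_i^2\ge A_{i-1}A_{i+1}\).
\end{proof}

\begin{corollary}[A criterion for unimodality]\label{cor:criterion}
Let \(m\ge100\). The interval \([\sigma,\pi]\) is rank-unimodal if every
level is tame. It is also rank-unimodal if \(C\) is empty and every level
\(i\ge2m/5\) is tame.
\end{corollary}
\begin{proof}
Put \(l=\lceil2m/5\rceil\) and \(r=\lfloor3m/5\rfloor\), and note that
\(D\le m/40\). For \(i<l\) we have \(2i+1\le m-D\). Thus
\(A_i\le A_{i+1}\), by \eqref{eq:first} under the first hypothesis and by
Lemma~\ref{lem:half} under the second. For \(i>r\) we have
\(2i\ge m+1+D\), so \eqref{eq:first} gives \(A_{i-1}\ge A_i\).

Level \(m\) consists of \([n]\) alone and is tame. Hence
\(|\sigma|-|C|\le D<l\), and \(A_l,\ldots,A_r\) are positive. They are
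log-concave by Proposition~\ref{prop:differences}, and so unimodal. The
sequence is nondecreasing up to \(l\) and nonincreasing from \(r\), which
completes the proof.
\end{proof}

\section{Shadows in a typical permutation}\label{sec:typical}

From now on \(n\) is sufficiently large. Put
\[
 J=\Bigl\lfloor\frac{\sqrt n}{120}\Bigr\rfloor,\qquad
 L=\lceil50\ln n\rceil,\qquad
 t=\lceil3n^{2/3}\rceil,\qquad q=n^{7/10}.
\]
In particular \(16J+4t\le q\), \(Lq\le n\), and \(J/L=o(\sqrt n)\).

\subsection{Generic permutations}

\begin{condition}[Genericity]\label{cond:generic}
A permutation \(\pi\) of length \(n\) is \emph{generic} if it has the
following two properties.
\begin{enumerate}
\item[(G1)] No two disjoint sets of size \(t\) have the same pattern.
\item[(G2)] Every linkage with \(J/L\le v(\Gamma)\le q\) has
\(s(\Gamma)\ge L\,v(\Gamma)\).
\end{enumerate}
\end{condition}

\begin{proposition}[Almost all permutations are generic]\label{prop:generic}
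There is an absolute constant \(c_1>0\) such that a uniformly random
permutation of length \(n\) is generic with probability at least
\(1-e^{-c_1\sqrt n}\).
\end{proposition}
\begin{proof}
For (G1) we use Gawron's first moment bound on twins; see \cite{dgr}. Two
fixed disjoint sets of size \(t\) have the same pattern with probability
\(1/t!\). Thus (G1) fails with probability at most
\[
 \binom nt^2\frac1{t!}\le\Bigl(\frac{e^3n^2}{t^3}\Bigr)^t
 \le\Bigl(\frac{e^3}{27}\Bigr)^t\le e^{-n^{2/3}/2}.
\]

Suppose that \(\Gamma\) violates (G2), and write \(p=v(\Gamma)\),
\(I=I(\Gamma)\), and \(I'=I'(\Gamma)\). Then \(J/L\le p\le q\) and
\(|I|,|I'|<Lp\). Let \(I\) and \(I'\) have \(\alpha\) and \(\beta\) maximal
intervals, respectively. We distinguish two cases.

First let \(\alpha+\beta\le9p/10\). At least \(p\) positions \(x\in I\)
satisfy \(\pi(x)\in I'\). We bound the probability that any pair of sets
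\(I,I'\) with these sizes and numbers of intervals has this property. A set
is determined by the left endpoints and the lengths of its maximal
intervals. For fixed \(p,\alpha,\beta\), the number of pairs is therefore
at most
\[
 \binom n\alpha\binom n\beta\binom{Lp}\alpha\binom{Lp}\beta
 \le\binom{2n}{\alpha+\beta}\binom{2Lp}{\alpha+\beta}
 \le\Bigl(\frac{7n}p\Bigr)^{9p/10}(2eL)^p .
\]
Here we used \(\binom Nj\le(eN/j)^j\), whose right side increases with
\(j\le N\). A fixed pair has the property with probability at most
\[
 \binom{Lp}p\Bigl(\frac{Lp}n\Bigr)^p\le\Bigl(\frac{eL^2p}n\Bigr)^p .
\]
There are at most \(p^2\le4^p\) choices of \((\alpha,\beta)\). Since
\(p/n\le n^{-3/10}\), the probability for a fixed \(p\) is at most
\[
 \bigl(420L^3(p/n)^{1/10}\bigr)^p\le n^{-p/50}.
\]
The sum over \(p\ge J/L\) is at most \(2n^{-J/(50L)}\).

Now let \(\alpha+\beta>9p/10\). Call a maximal interval short if it has at
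most \(10L\) elements. Each of \(I,I'\) has fewer than \(p/10\) maximal
intervals that are not short. Hence at least \(\alpha-p/10\) components of
\(\Gamma\) have their positions in a short interval, and at least
\(\beta-p/10\) have their values in a short interval. There are at most
\(p/2\) components. The number with both properties is thus at least
\[
 \alpha+\beta-\frac p5-\frac p2>\frac p5 .
\]
Take one edge from each of these components. We obtain at least
\(h=\lceil J/(5L)\rceil\) disjoint pairs of entries that differ by less
than \(10L\) in both position and value. A single pair has at most
\(10Ln\) choices of positions and \(20Ln\) choices of values. The expected
number of families of \(h\) disjoint pairs of this kind is therefore at
most
\[
 \frac{(200L^2n^2)^h}{h!\,n(n-1)\cdots(n-2h+1)}
 \le\Bigl(\frac{800eL^2}h\Bigr)^h\le n^{-h/3}\le n^{-J/(15L)} .
\]

Since \(L\le51\ln n\), the bounds in both cases are exponentially small in
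\(J\). Adding them to the bound for (G1) proves the proposition.
\end{proof}

\begin{lemma}[Consequences of genericity]\label{lem:consequences}
Let \(\pi\) be generic. Every isomorphism \(f\) has \(v(\Gamma_f)<4t\).
Every linkage with \(v(\Gamma)\le q\) and \(s(\Gamma)\ge J\) has
\(v(\Gamma)\le s(\Gamma)/L\).
\end{lemma}
\begin{proof}
The map \(f\) is injective and increasing, so the arcs \(x\to f(x)\) with
\(f(x)\ne x\) form disjoint directed paths. Taking alternate arcs along
each path gives a matching with at least half of the arcs. Its tails and
its heads are disjoint sets with the same pattern. By (G1) the matching
has fewer than \(t\) arcs. Hence \(\Gamma_f\) has fewer than \(2t\) edges
and fewer than \(4t\) vertices. The second assertion is immediate if
\(v(\Gamma)<J/L\), and it is (G2) otherwise.
\end{proof}

\subsection{Sets that meet every large shadow}

Fix a generic \(\pi\). Call \(S\subseteq[n]\) \emph{spread} if
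\[
 |S\cap\sh(\Gamma)|\ge s(\Gamma)/8
\]
for every linkage with \(v(\Gamma)\le q\) and \(s(\Gamma)\ge J\).

\begin{lemma}[Most sets are spread]\label{lem:spread}
For each \(k\) with \(n/3\le k\le n\), all but a proportion \(e^{-J/25}\) of
the \(k\)-subsets of \([n]\) are spread.
\end{lemma}
\begin{proof}
Consider the linkages with \(v(\Gamma)\le q\) and \(s(\Gamma)=s\ge J\). By
Lemma~\ref{lem:consequences}, each of \(I(\Gamma)\) and \(I'(\Gamma)\) is a
union of at most \(s/(2L)\) intervals. There are at most \(n^2\) intervals
in \([n]\). These linkages therefore have at most
\(n^{2s/L}\le e^{s/25}\) distinct shadows.

For a fixed set \(Y\) of size \(s\) and a uniform \(k\)-subset \(S\), the
number \(|S\cap Y|\) is hypergeometric with mean at least \(s/3\).
Hoeffding's inequality for sampling without replacement
\cite[Theorems~1 and~4]{hoeffding} bounds the probability of falling
\(\varepsilon s\) or more below the mean by \(e^{-2\varepsilon^2s}\).
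Taking \(\varepsilon=1/3-1/8\) shows that \(|S\cap Y|<s/8\) has probability
at most \(e^{-s/12}\). Finally,
\(\sum_{s\ge J}e^{s/25-s/12}\le e^{-J/25}\) for large \(n\).
\end{proof}

The wide shadow is a union over many isomorphisms with different domains.
The next lemma bounds this whole union. It also applies to every superset
of a spread set, even after a few deletions, and this is what we need for
intervals.

\begin{lemma}[Small wide shadows]\label{lem:small}
Let \(S_0\) be spread, and suppose that \(|S_0\setminus S|\le d\), where
\(0\le d\le J\). Then
\[
 |W(S)|<\max(J,16d).
\]
In particular \(|Z(S_0)|\le|W(S_0)|<J\). Also \(\mu(S_0)\le2^{J/L}\).
\end{lemma}
\begin{proof}
Put \(s_*=\max(J,16d)\), and suppose that \(|W(S)|\ge s_*\). The set
\(W(S)\) is the union of the shadows of the \(\Gamma_f\) over all
isomorphisms whose domains differ from \(S\) in at most two elements.
Choose such isomorphisms \(f_1,f_2,\ldots\) one at a time, so that each
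strictly enlarges the union of the shadows. Stop at the first \(r\) for
which
\[
 \Gamma=\Gamma_{f_1}\cup\cdots\cup\Gamma_{f_r}
\]
has \(s(\Gamma)\ge s_*\). Write \(p=v(\Gamma)\) and \(s=s(\Gamma)\).

Before the last step the union had fewer than \(s_*\le16J\) vertices.
Lemma~\ref{lem:consequences} therefore gives \(p<16J+4t\le q\), and then
\(p\le s/L\). A step that enlarges the shadow adds an edge whose ends were
not already in a common component. It thus increases the number of edges
in a spanning forest. Hence \(r\le p\).

Let \(T_j\) be the domain of \(f_j\). By Lemma~\ref{lem:shadow}(a),
\[
 S\cap\sh(\Gamma_{f_j})\subseteq V(\Gamma_{f_j})\cup(S\setminus T_j).
\]
Since \(|S\setminus T_j|\le2\), taking the union over \(j\) gives
\[
 |S\cap\sh(\Gamma)|\le p+2r\le\frac{3s}L<\frac s{16}.
\]
But \(S_0\) is spread, so
\(|S\cap\sh(\Gamma)|\ge s/8-d\ge s/16\). This contradiction proves the
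first assertion.

Taking \(S=S_0\) and \(d=0\) gives \(|W(S_0)|<J\). Thus
\(v(\Gamma(S_0))\le s(\Gamma(S_0))<J\le q\), and (G2) forces
\(v(\Gamma(S_0))<J/L\). The bound on \(\mu(S_0)\) follows from
Lemma~\ref{lem:shadow}(b).
\end{proof}

\section{Unimodality below a generic permutation}\label{sec:final}

We apply Corollary~\ref{cor:criterion} with two different cores. For a
short pattern we take the empty core. For a pattern with a spread
occurrence we take the part of that occurrence outside its shadow.

\begin{theorem}[Intervals with a generic top]\label{thm:generic}
Let \(n\) be sufficiently large, let \(\pi\) be generic, and let
\(\sigma\le\pi\). Then \([\sigma,\pi]\) is rank-unimodal if
\(|\sigma|\le J/50\). It is also rank-unimodal if \(|\sigma|\le2n/3\) and
\(\sigma\) has a spread occurrence.
\end{theorem}
\begin{proof}
Suppose that \(|\sigma|\le J/50\). Take \(C=\varnothing\), so that
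\(m=n\), and fix a level \(k\ge2n/5\). The proportion of \(k\)-subsets
containing a given occurrence of \(\sigma\) is at least
\[
 \Bigl(\frac{k-|\sigma|}n\Bigr)^{|\sigma|}\ge4^{-J/50}.
\]
Since \((\ln4)/50<1/30<1/25\), Lemma~\ref{lem:spread} shows that at least
half of these subsets are spread. Each spread one has
\(g(S)\ge2^{-J/L}\) by Lemma~\ref{lem:small}. Therefore
\begin{equation}\label{eq:lower}
 A_k\ge\tfrac12\,4^{-J/50}\,2^{-J/L}\binom nk\ge e^{-J/30}\binom nk .
\end{equation}
A spread set has \(b(S)\le J+|\sigma|\le2J\). Every other set has
\(g(S)\le1\) and \(b(S)\le2n\). Using Lemma~\ref{lem:spread} and
\eqref{eq:lower}, we get
\[
 \sum_{|S|=k}g(S)b(S)^2
 \le4J^2A_k+4n^2e^{-J/25}\binom nk
 \le(4J^2+1)A_k\le\frac n{16}A_k .
\]
Thus every level \(k\ge2n/5\) is tame, and Corollary~\ref{cor:criterion}
applies.

Now suppose that \(\sigma\) has a spread occurrence \(S_0\) with
\(|S_0|\le2n/3\). Put \(C=S_0\setminus Z(S_0)\). This is a core by
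Lemma~\ref{lem:shadow}(b), and \(m\ge n/3\). Lemma~\ref{lem:small} gives
\(|\sigma|-|C|\le|Z(S_0)|<J\). Every \(S\supseteq C\) thus omits fewer than
\(J\) elements of \(S_0\), and the same lemma gives \(|W(S)|<16J\). Hence
\[
 b(S)<17J\le\frac{17}{120}\sqrt n<\frac14\sqrt{n/3}\le D .
\]
Every level is tame, and Corollary~\ref{cor:criterion} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:generic}, it suffices to prove (i) and (ii) for a
generic \(\pi\). Part (i) is the first assertion of
Theorem~\ref{thm:generic}, provided that \(c\sqrt n\le J/50\).

For (ii), call a subset of \([n]\) good if it is spread and its size lies
in \([n/3,2n/3]\). By Lemma~\ref{lem:spread} and Hoeffding's inequality for
the binomial distribution, the number of subsets that are not good is at
most
\[
 \bigl(e^{-J/25}+2e^{-n/18}\bigr)2^n\le2^{n+1}e^{-J/25}.
\]
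By Theorem~\ref{thm:generic}, this also bounds the number of patterns
\(\sigma\le\pi\) for which \([\sigma,\pi]\) is not rank-unimodal. At least
\(2^{n-1}\) subsets are good, and each has multiplicity at most
\(2^{J/L}\). So \(\pi\) has at least \(2^{n-1-J/L}\) distinct patterns. The
exceptional proportion is at most
\[
 2^{2+J/L}e^{-J/25}\le e^{-J/30},
\]
which proves (ii).

At least half of all permutations of length \(n\) are generic. There are
thus at least \(n!\,2^{n-2-J/L}\) intervals whose top has length \(n\). A
permutation that is not generic is the top of at most \(2^n\) intervals.
The proportion of all intervals that are not rank-unimodal is therefore at
most
\[
 2^{2+J/L}\bigl(e^{-c_1\sqrt n}+2e^{-J/25}\bigr).
\]
Since \(J/L=o(\sqrt n)\), this is at most \(e^{-c\sqrt n}\) for a
sufficiently small absolute constant \(c>0\).
\end{proof}

The proof also locates the peak. By Lemma~\ref{lem:half} and
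\eqref{eq:first}, the principal ideal of a generic permutation has a
largest rank \(k\) with \(n/2\le k\le n/2+\sqrt n/8+1\). A long layered
permutation has linearly many pairs of entries that are adjacent in both
position and value, so it violates (G2). The argument above therefore
says nothing about such permutations.

\end{document}
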